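\documentclass[11pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WR}{L^{2,p}(\R^2)}
\newcommand{\WE}{L^{2,p}(\R^2)|_E}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rek}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Construction of a Linear Extension Operator for $L^{2,p}(\R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a set of $N$ points in the plane, and let $2<p<\infty$. Israel proved that functions on $E$ can be extended by a linear operator which minimizes the $\WR$ semi-norm up to a factor depending only on $p$, and that the minimal semi-norm is comparable to the $\ell^p$ norm of $O(N^2)$ linear functionals of the data. We give a short, self-contained proof with an explicit operator. The geometry of $E$ is recorded in a single weight, a maximal function of the angles between chords of $E$. With this weight, the consistency of the local extensions becomes a pointwise inequality. The only results we quote are Morrey's inequality and the Hardy--Littlewood maximal theorem.
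\end{abstract}

\section{Introduction}
\label{intro}

In 1934 Whitney \cite{W} showed how to assemble compatible Taylor polynomials, given at the points of a set $E$, into one smooth function. When only the values of the function are given, the derivatives must be chosen first, and this choice is the main difficulty of the subject.

We consider this problem for $\WR$, the space of functions with finite semi-norm $\|F\|_{\WR}=\|\nabla^2F\|_{L^p(\R^2)}$. For $p>2$ these functions are continuously differentiable. Given a finite set $E\subset\R^2$ and $f:E\to\R$, an \textit{extension} of $f$ is a function $F\in\WR$ with $F|_E=f$. The \textit{trace semi-norm} is
$$\|f\|_{\WE}=\inf\{\|F\|_{\WR}: F \mbox{ is an extension of } f\}.$$
We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $p$, and $A\approx B$ when $A\lesssim B\lesssim A$. There are two basic questions.

\medskip
\textbf{Question 1.} Can an extension of nearly minimal semi-norm be chosen linearly in $f$?

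\textbf{Question 2.} Is there a formula for the order of magnitude of $\|f\|_{\WE}$?
\medskip

Both were answered by Israel \cite[Theorem 1.1]{I}. Our purpose is to give a short proof of his theorem.

\begin{thm}
\label{mainthm}
Let $2<p<\infty$, and let $E\subset\R^2$ have $N<\infty$ points. There are a linear operator $T:\WE\to\WR$ and linear functionals $\lambda_1,\dots,\lambda_{N_0}$ on $\WE$, with $N_0\le 3N^2$, such that every $f:E\to\R$ satisfies
\begin{enumerate}
\item $Tf|_E=f$;
\item $\|Tf\|_{\WR}\approx\|f\|_{\WE}\approx M(f)$, where $M(f)=\big(\sum_{i=1}^{N_0}|\lambda_i(f)|^p\big)^{1/p}$.
\end{enumerate}
\end{thm}

We know of three earlier proofs. Israel \cite{I} cuts the plane into squares in which $E$ lies on a flat Besov curve. He straightens these curves with a Sobolev implicit function theorem, solves a Besov extension problem on the line, and reconciles the local solutions along paths leading to certain \textit{keystone squares}. Fefferman, Israel and Luli \cite{FIL} treat $L^{m,p}(\R^n)$ for all $p>n$, by combining keystone cubes with an induction over sets of multi-indices. Shvartsman \cite{S2} groups the Whitney squares of $E$ into ``lacunae'', selects a family of triangles in $E$, and builds a measure $\mu$ from their Menger curvatures. He then applies his theorem \cite{S1} on linear decompositions in the sum $L^{1,p}+L^p(\mu)$. The last two proofs need only $O(N)$ functionals, a bound that we recover in Remark \ref{linear}. They also give information on the depth of the functionals, which we do not pursue. Recently Yang, Yuan and Zhao \cite{YYZ} settled the range $1<p<2$ by means of extension operators on weighted trees.

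Let us describe the proof. Each chord of $E$ tells us, approximately, one component of the gradient of an extension $F$. Two chords tell us the whole gradient, with an error that grows as they become parallel or move away from the point $z$ of interest. We therefore put
$$\kappa(z)=\max_{\text{pairs of chords}}\ \frac{\mbox{sine of the angle between the chords}}{\mbox{sum of the distances from $z$ to their four endpoints}},$$
and let $b(z)$ be the gradient predicted by the best pair. Averaging $b$ against $\kappa^p\,dz$ gives a smooth vector field $V$, linear in $f$, such that $\nabla V$ and $\kappa(V-\nabla F)$ are controlled in $L^p$ (Section \ref{mep}). At each $x\in E$ we correct one component of $V(x)$ so that it matches the slope of $f$ toward a nearest neighbor of $x$ (Section \ref{field}). Whitney's formula, applied with these gradients, gives $Tf$ (Section \ref{patch}).

Several of these ideas are borrowed. The plan of reaching $L^{2,p}$ through a first order problem with a curvature measure is Shvartsman's \cite{S2}. Choosing gradients by projection onto lines goes back to the Lipschitz selection method of Brudnyi and Shvartsman for $C^{1,\omega}$ (see \cite{BS}), and appears also in \cite{YYZ}. The proof of Proposition \ref{propV} is a dyadic version of the averaging construction in \cite{S1}, and its minimal squares play the part of Israel's keystones. That Whitney's formula is suited to Sobolev jets, with bounds through maximal functions, is also due to Shvartsman (see \cite{S3}).

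The new ingredient is the weight $\kappa$. Since the maximum is attained by \textit{some} pair of chords, the data determine $\nabla F(z)$ with an error proportional to $1/\kappa(z)$. Since it dominates \textit{every} pair, an error of that size does no harm. Both statements hold pointwise and take a few lines (Lemmas \ref{lemb} and \ref{consist}). They replace the analysis of flat and rough squares in \cite{I}, the induction in \cite{FIL}, and the selection of triangles in \cite{S2}. No result from these papers is used below.

\section{Notation and Definitions}
\label{notation}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_p$ for the $\ell^p$ norm on $\R^3$, and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. Integrals with no indicated measure are with respect to Lebesgue measure.

A \textit{square} is a set $Q=[a_1,a_1+\delta)\times[a_2,a_2+\delta)$, and $\delta_Q=\delta$ is its sidelength. It is \textit{dyadic} if $\delta$ is an integer power of $2$ and $a_1,a_2\in\delta\Z$. Two dyadic squares are either nested or disjoint. The square concentric with $Q$ and $A$ times as wide is $AQ$, and we set $\tilde Q=1.1Q$. For dyadic $Q$, the square $3Q$ is a union of nine dyadic squares of sidelength $\delta_Q$, and the dyadic parent $Q^+$ satisfies $3Q^+\subset7Q$. Two squares $Q,Q'$ of a given partition are \textit{neighbors}, written $Q\leftrightarrow Q'$, if $\tilde Q\cap\tilde Q'\neq\emptyset$.

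When $N\le1$, Theorem \ref{mainthm} holds with $Tf$ constant and $M=0$. We assume from now on that $N\ge2$. A \textit{chord} is an ordered pair $s=(x,y)$ of distinct points of $E$. Its direction, the slope of $f$ along it, and its distance from $z\in\R^2$ are
$$e_s=\frac{y-x}{|y-x|},\qquad D_sf=\frac{f(y)-f(x)}{|y-x|},\qquad d_s(z)=|z-x|+|z-y|.$$
Note that $d_s(z)\ge|x-y|>0$. Let $\pi_su=u-(e_s\cdot u)e_s$ be the orthogonal projection of $u\in\R^2$ onto the normal direction of $s$.

Throughout, $F$ denotes an arbitrary extension of $f$, and $G=\nabla F$. They occur only in estimates. Every choice made in a construction depends on $E$ and $p$ alone.

\section{Background Material}
\label{background}

We quote two classical theorems. \textit{Morrey's inequality} \cite[\S5.6.2]{E} states that for $2<q<\infty$ each $U\in W^{1,q}_{\rm loc}(\R^2)$ has a continuous representative, which satisfies
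$$|U(x)-U(z)|\le C(q)\,|x-z|\Big(\frac1{|B|}\int_B|\nabla U|^q\Big)^{1/q},\qquad B=B(z,2|x-z|).$$
The \textit{maximal theorem} \cite[Chapter I]{St} states that the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^r(\R^2)$ for $r>1$. They have the following well known consequence (compare \cite{C}).

\begin{lem}[Maximal slope]
\label{slope}
Let $U:\R^2\to\R^2$ be continuous, with $\nabla U\in L^p$, and put
$$U^*(z)=\sup_{x\ne z}\frac{|U(x)-U(z)|}{|x-z|}.$$
Then $\|U^*\|_p\lesssim\|\nabla U\|_p$.
\end{lem}

\begin{proof}
Take $q=(2+p)/2$. Morrey's inequality gives $(U^*)^q\lesssim\mathcal M(|\nabla U|^q)$, and $\mathcal M$ is bounded on $L^{p/q}$.
\end{proof}

In particular, $\|G^*\|_p\lesssim\|F\|_{\WR}$. For a chord $s=(x,y)$, the mean value theorem gives $D_sf=e_s\cdot G(\xi)$ for some $\xi$ on the segment $[x,y]$. Since $|\xi-z|\le d_s(z)$, we obtain
\begin{equation}
\label{mvt}
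|D_sf-e_s\cdot G(z)|\le d_s(z)\,G^*(z)\qquad\mbox{for all } z\in\R^2.
\end{equation}

We also need two facts of plane geometry. For chords $s,t$ and $u\in\R^2$,
\begin{align}
|\det(e_s,e_t)|\,|u|&\le|e_s\cdot u|+|e_t\cdot u|,\label{cramer}\\
|\det(e_s,e_t)|\,|u|&=|\pi_su-\pi_tu|.\label{proj}
\end{align}
To check them, rotate so that $e_s=(1,0)$ and $e_t=(\cos\alpha,\sin\alpha)$. Then $\det(e_s,e_t)=\sin\alpha$, and
$$(\sin\alpha)\,u=(e_s\cdot u)\begin{pmatrix}\sin\alpha\\-\cos\alpha\end{pmatrix}+(e_t\cdot u)\begin{pmatrix}0\\1\end{pmatrix},\qquad
\pi_s-\pi_t=\sin\alpha\begin{pmatrix}-\sin\alpha&\cos\alpha\\ \cos\alpha&\sin\alpha\end{pmatrix}.$$
The two column vectors have unit length, and the last matrix is orthogonal.

\section{A Calder\'on-Zygmund Decomposition}
\label{CZ}

The following standard construction will be used twice. Let $\cK$ be a non-empty family of bounded subsets of $\R^2$ whose diameters have a positive lower bound.

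\begin{defn}[OK squares]
A dyadic square $Q$ is OK if $3Q$ contains no member of $\cK$. The collection of maximal OK squares is denoted by $\Lambda(\cK)$.
\end{defn}

\begin{lem}
\label{czlem}
The collection $\Lambda=\Lambda(\cK)$ is a partition of $\R^2$ with the following properties.
\begin{enumerate}
\item For each $Q\in\Lambda$, the square $7Q$ contains a member of $\cK$.
\item Neighbors $Q,Q'\in\Lambda$ satisfy $\frac12\delta_Q\le\delta_{Q'}\le2\delta_Q$. Hence each square has a bounded number of neighbors, and the squares $\tilde Q$ have bounded overlap.
\item There is a smooth, locally finite partition of unity $\{\theta_Q\}_{Q\in\Lambda}$ on $\R^2$, with $\theta_Q$ supported in $\tilde Q$ and $|\nabla^k\theta_Q|\lesssim\delta_Q^{-k}$ for $k=0,1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the dyadic squares containing a given point, all small ones are OK. The large ones are not, because their triples exhaust the plane. So $\Lambda$ is a partition. If $Q\in\Lambda$, then $Q^+$ is not OK, and $3Q^+\subset 7Q$ gives (1).

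Suppose that $Q\leftrightarrow Q'$ and $\delta_{Q'}\le\delta_Q/4$. Then $Q'$ meets $2Q$, which is a union of dyadic squares of sidelength $\delta_Q/2$. One of these contains $(Q')^+$, and therefore $3(Q')^+\subset3Q$. This makes $(Q')^+$ OK, contrary to the maximality of $Q'$. By symmetry, (2) follows.

For (3), translate and dilate a fixed bump function to obtain smooth functions $\varphi_Q\ge0$ that equal $1$ on $Q$ and are supported in $\tilde Q$. Set $\theta_Q=\varphi_Q/\sum_{Q'}\varphi_{Q'}$. The denominator is at least $1$, so local finiteness and the derivative bounds follow from (2).
\end{proof}

\section{A Modified Extension Problem}
\label{mep}

\begin{defn}[Curvature weight]
For $z\in\R^2$, let
\begin{equation}
\label{kappa}
\kappa(z)=\max_{s,t}\frac{|\det(e_s,e_t)|}{d_s(z)+d_t(z)},
\end{equation}
where $s$ and $t$ range over all chords of $E$.
\end{defn}

Before extending $f$, we look for a vector field that approximates the gradient of every extension, with the error weighted by $\kappa$. The field itself need not be a gradient.

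\begin{prop}
\label{propV}
There is a smooth vector field $V:\R^2\to\R^2$, depending linearly on $f$, such that every extension $F$ of $f$ satisfies
$$\|\nabla V\|_p+\|\kappa\,(V-\nabla F)\|_p\lesssim\|F\|_{\WR}.$$
\end{prop}

If $E$ lies on a line, then $\kappa=0$ and we take $V=0$. For the rest of this section we assume that $E$ does not lie on a line. Then $\kappa$ is continuous, bounded and everywhere positive.

\subsection{A first guess for the gradient}

Fix an ordering of the pairs of chords. Given $z$, let $(s,t)$ be the first pair that attains the maximum in \eqref{kappa}. The vectors $e_s,e_t$ are linearly independent, so we may define $b(z)\in\R^2$ by
$$e_s\cdot b(z)=D_sf,\qquad e_t\cdot b(z)=D_tf.$$
The field $b$ is Borel measurable, takes finitely many values, and depends linearly on $f$.

\begin{lem}
\label{lemb}
We have $\kappa\,|b-G|\le G^*$ on $\R^2$.
\end{lem}

\begin{proof}
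Apply \eqref{cramer} to $u=b(z)-G(z)$ and the pair $(s,t)$ chosen at $z$. By \eqref{mvt},
\begin{align*}
|\det(e_s,e_t)|\,|b(z)-G(z)|&\le|D_sf-e_s\cdot G(z)|+|D_tf-e_t\cdot G(z)|\\
&\le\big(d_s(z)+d_t(z)\big)\,G^*(z).\qedhere
\end{align*}
\end{proof}

\subsection{Keystone squares}

Let $d\mu=\kappa^p\,dz$.

\begin{defn}[Keystone squares]
A dyadic square $K$ is heavy if $\mu(K)\ge\delta_K^{2-p}$. A keystone square is a heavy square that contains no smaller heavy square.
\end{defn}

Heavy squares exist: as we pass through the ancestors of a dyadic square, the positive quantity $\mu(K)$ increases, while $\delta_K^{2-p}\to0$. Since $\mu(K)\le(\sup\kappa)^p\delta_K^2$, every heavy square has $\delta_K\ge1/\sup\kappa$. Thus every heavy square contains a keystone square. By minimality, the keystone squares are pairwise disjoint.

Apply Lemma \ref{czlem} with $\cK$ the family of keystone squares, and let $\Lambda$ and $\{\theta_Q\}$ be the result. For each $Q\in\Lambda$, fix a keystone square $K_Q\subset7Q$. Since $Q$ is OK, none of the nine dyadic squares that form $3Q$ is heavy. Hence
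\begin{equation}
\label{light}
\mu(\tilde Q)\le9\,\delta_Q^{2-p}.
\end{equation}

\subsection{Proof of Proposition \ref{propV}}

Define
$$V=\sum_{Q\in\Lambda}\theta_Q\,v_Q,\qquad v_Q=\frac1{\mu(K_Q)}\int_{K_Q}b\,d\mu.$$
This field is smooth and depends linearly on $f$. Put $m_Q=\sup_{\tilde Q}|v_Q-G|$. From $\sum\theta_Q=1$ and $\sum\nabla\theta_Q=0$ we have
$$V-G=\sum_Q\theta_Q\,(v_Q-G),\qquad\nabla V=\sum_Q(v_Q-G)\otimes\nabla\theta_Q.$$
The bounded overlap of the squares $\tilde Q$ and \eqref{light} now give
\begin{equation}
\label{reduce}
\|\nabla V\|_p^p+\|\kappa(V-G)\|_p^p\lesssim\sum_Q\big(\delta_Q^{2-p}+\mu(\tilde Q)\big)m_Q^p\lesssim\sum_Q\delta_Q^{2-p}m_Q^p.
\end{equation}

Fix $Q\in\Lambda$, and write $K=K_Q$. For any $z\in Q$, the oscillation of $G$ on $7Q$ is at most $C\delta_QG^*(z)$. As $7Q$ contains both $\tilde Q$ and $K$, this implies
$$m_Q\le C\delta_Q\,G^*(z)+\frac1{\mu(K)}\int_K|b-G|\,d\mu.$$
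By Jensen's inequality, Lemma \ref{lemb}, and the fact that $K$ is heavy,
$$\Big(\frac1{\mu(K)}\int_K|b-G|\,d\mu\Big)^p\le\frac1{\mu(K)}\int_K\kappa^p|b-G|^p\le\delta_K^{p-2}\int_K(G^*)^p.$$
Raising the bound on $m_Q$ to the power $p$ and averaging over $z\in Q$, we find
\begin{equation}
\label{onesquare}
\delta_Q^{2-p}m_Q^p\lesssim\int_Q(G^*)^p+\Big(\frac{\delta_{K_Q}}{\delta_Q}\Big)^{p-2}\int_{K_Q}(G^*)^p.
\end{equation}

Now fix a keystone square $K$. The dyadic squares $Q$ with $K\subset7Q$ satisfy $\delta_Q\ge\delta_K/7$, and there are at most $49$ of each sidelength. Since $p>2$, summing a geometric series gives
$$\sum_{Q:\,K_Q=K}(\delta_K/\delta_Q)^{p-2}\lesssim1.$$
The squares of $\Lambda$ are pairwise disjoint, and so are the keystone squares. Summing \eqref{onesquare} over $Q$ therefore yields
$$\sum_Q\delta_Q^{2-p}m_Q^p\lesssim\|G^*\|_p^p\lesssim\|F\|^p_{\WR}.$$
Together with \eqref{reduce}, this proves Proposition \ref{propV}. \qed

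\section{Determining the Whitney Field}
\label{field}

We again allow $E$ to lie on a line. Let $V$ be the field of Proposition \ref{propV}. For each $x\in E$, fix a point $x'\in E\setminus\{x\}$ nearest to $x$, and let $s(x)=(x,x')$. We assign to $x$ the gradient and the affine function
$$g_x=(D_{s(x)}f)\,e_{s(x)}+\pi_{s(x)}V(x),\qquad L_x(z)=f(x)+g_x\cdot(z-x).$$
For a chord $t=(x,y)$ we have the identity
\begin{equation}
\label{diff}
L_y(z)-L_x(z)=(g_y-g_x)\cdot(z-y)+|y-x|\,(D_tf-e_t\cdot g_x).
\end{equation}
So the disagreement between $L_x$ and $L_y$ is measured by the vector
$$\Delta_tf=\big(g_y-g_x,\ D_tf-e_t\cdot g_x\big)\in\R^3,$$
which depends linearly on $f$. We estimate it in terms of
$$w=G^*+V^*+\kappa\,|V-G|.$$
By Lemma \ref{slope} and Proposition \ref{propV},
\begin{equation}
\label{wbound}
\|w\|_p\lesssim\|F\|_{\WR}.
\end{equation}

\begin{lem}[Consistency]
\label{consist}
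For every chord $t$ and every $z\in\R^2$,
$$|\Delta_tf|_p\le13\,d_t(z)\,w(z).$$
\end{lem}

\begin{proof}
Write $t=(x,y)$, $\rho=d_t(z)$ and $u=V(z)-G(z)$. We compare both $g_x$ and $g_y$ with the vector
$$\gamma=G(z)+\pi_tu.$$
Let $s=s(x)$. Since $|x'-x|\le|y-x|\le\rho$, we have $d_s(z)\le3\rho$. Splitting $G(z)$ as $(e_s\cdot G(z))e_s+\pi_sG(z)$, we get
$$g_x-\gamma=\big(D_sf-e_s\cdot G(z)\big)e_s+\pi_s\big(V(x)-V(z)\big)+(\pi_su-\pi_tu).$$
The first term has length at most $3\rho\,G^*(z)$, by \eqref{mvt}. The second has length at most $\rho\,V^*(z)$. By \eqref{proj} and the definition of $\kappa$, the third has length
$$|\det(e_s,e_t)|\,|u|\le4\rho\,\kappa(z)\,|u|.$$
Thus $|g_x-\gamma|\le4\rho\,w(z)$. The same argument with $y$ and $s(y)$ gives $|g_y-\gamma|\le4\rho\,w(z)$, and so $|g_y-g_x|\le8\rho\,w(z)$. Finally, $e_t\cdot\gamma=e_t\cdot G(z)$, so \eqref{mvt} gives
\[
|D_tf-e_t\cdot g_x|\le|D_tf-e_t\cdot G(z)|+|\gamma-g_x|\le5\rho\,w(z).\qedhere
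\]
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\label{patch}

\subsection{Patching the local solutions}

Apply Lemma \ref{czlem} a second time, with $\cK$ the family of two-point subsets of $E$. From here on, $\Lambda$ and $\{\theta_Q\}$ refer to this decomposition. For $Q\in\Lambda$, the square $3Q$ contains at most one point of $E$, while $7Q$ meets $E$. We may therefore choose points $x_Q$ with
\begin{equation}
\label{basepoint}
x_Q\in E\cap8Q\qquad\mbox{and}\qquad E\cap\tilde Q\subset\{x_Q\}.
\end{equation}
(We allow $8Q$ in place of $7Q$ for the sake of Remark \ref{linear}.) Define
$$Tf=\sum_{Q\in\Lambda}\theta_Q\,L_{x_Q}.$$
This is a smooth function depending linearly on $f$. If $x\in E$ and $\theta_Q(x)\ne0$, then $x_Q=x$, and so $L_{x_Q}(x)=f(x)$. Hence $Tf|_E=f$.

Let $\cS_Q$ be the set of chords $(x_Q,x_{Q'})$, where $Q'\leftrightarrow Q$ and $x_{Q'}\ne x_Q$. By Lemma \ref{czlem}(2) and \eqref{basepoint},
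\begin{equation}
\label{near}
\#\cS_Q\lesssim1,\qquad\mbox{and}\qquad d_t(z)\lesssim\delta_Q\quad\mbox{for } t\in\cS_Q,\ z\in Q.
\end{equation}
Define
\begin{equation}
\label{Mdef}
M(f)^p=\sum_{Q\in\Lambda}\ \sum_{t\in\cS_Q}\delta_Q^{2-p}\,|\Delta_tf|_p^p.
\end{equation}

\subsection{Equivalence of the semi-norms}

Fix $Q\in\Lambda$. On $\tilde Q$ we have
$$Tf=L_{x_Q}+\sum_{Q'\leftrightarrow Q}\theta_{Q'}\,(L_{x_{Q'}}-L_{x_Q}).$$
The terms with $x_{Q'}=x_Q$ vanish. For $t=(x,y)\in\cS_Q$, \eqref{diff} and \eqref{near} show that
$$|L_y-L_x|\lesssim\delta_Q\,|\Delta_tf|_p\quad\mbox{and}\quad|\nabla(L_y-L_x)|\lesssim|\Delta_tf|_p\qquad\mbox{on } Q.$$
The Leibniz rule and Lemma \ref{czlem} then give $|\nabla^2Tf|\lesssim\delta_Q^{-1}\sum_{t\in\cS_Q}|\Delta_tf|_p$ on $Q$. Integrating the $p$'th power and summing over $Q$, we obtain
$$\|\nabla^2Tf\|_p\lesssim M(f).$$

On the other hand, for $t\in\cS_Q$, Lemma \ref{consist} and \eqref{near} give $|\Delta_tf|_p\lesssim\delta_Q\,w(z)$ at every $z\in Q$. Therefore, by \eqref{wbound},
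$$M(f)^p\lesssim\sum_{Q\in\Lambda}\int_Qw^p=\|w\|_p^p\lesssim\|F\|^p_{\WR}.$$
Since $E$ is finite, some extension $F$ exists, and so $Tf\in\WR$. Taking the infimum over $F$, we conclude that
$$\|f\|_{\WE}\le\|Tf\|_{\WR}\lesssim M(f)\lesssim\|f\|_{\WE}.$$

\subsection{Counting the functionals}

Grouping the terms of \eqref{Mdef} by chord gives
$$M(f)^p=\sum_tA_t\,|\Delta_tf|_p^p,\qquad A_t=\sum_{Q:\,t\in\cS_Q}\delta_Q^{2-p}.$$
The coefficients $A_t$ do not depend on $f$. They are finite, because \eqref{near} gives $A_t\lesssim\int_{\R^2}d_t^{-p}$, and this integral converges for $p>2$. There are $N(N-1)$ chords. Taking for $\lambda_i(f)$ the three coordinates of each vector $A_t^{1/p}\Delta_tf$, we have $M(f)^p=\sum_{i=1}^{N_0}|\lambda_i(f)|^p$ with $N_0\le3N^2$. Theorem \ref{mainthm} is proved. \qed

\begin{rek}
\label{linear}
A more careful choice of the points $x_Q$ gives $N_0\lesssim N$, as in \cite{FIL,S2}. We use nested nets, a standard device in computational geometry (see \cite{HM}). For $j\in\Z$, let $E_j=E$ if $2^j$ is at most the least distance between two points of $E$. For larger $j$, let $E_j$ be a maximal subset of $E_{j-1}$ with mutual distances at least $2^j$. Every point of $E$ is at distance less than $2^{j+1}$ from $E_j$. Put $r(x)=\sup\{2^j:x\in E_j\}$, so that $\min\{r(x),r(y)\}\le|x-y|$ for distinct $x,y\in E$.

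Given $Q\in\Lambda$ with $\delta_Q=2^{j+2}$, first choose $x_Q\in7Q$ satisfying \eqref{basepoint}, and then move it by less than $\delta_Q/2$ to a point of $E_j$. If it was in $\tilde Q$, it remains in $3Q$ and so has not moved. Thus \eqref{basepoint} still holds, and now $r(x_Q)\ge\delta_Q/4$. Any $(x,y)\in\cS_Q$ satisfies
$$\delta_Q/8\le\min\{r(x),r(y)\}\le|x-y|\lesssim\delta_Q.$$
So whenever $\cS_Q\ne\emptyset$, there is a point $a\in E$ with $r(a)\approx\delta_Q$ and $\operatorname{dist}(a,Q)\lesssim\delta_Q$. Each $a$ is related in this way to a bounded number of dyadic squares. Hence at most $CN$ of the sets $\cS_Q$ are non-empty, and at most $CN$ of the coefficients $A_t$ are non-zero.
\end{rek}

\end{document}
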